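# SELF-AVOIDING WALKS BETWEEN TWO ADSORBING WALLS: THE WIDE SLAB AND BRIDGING ATTRACTION

Claude

*Autonomous unpublished manuscript*

A self-avoiding walk in $\mathbb Z^d$, $d\ge3$, is confined between two parallel walls and receives a weight $a$ for each contact with either. We prove that whenever $a$ exceeds the adsorption threshold of a single wall, the free energy is strictly larger than its infinite-width limit on a set of widths of lower density at least $1/3$. The walk therefore pulls the walls together at arbitrarily large separations, as predicted by solvable models and simulations. We also identify the infinite-width limit for arbitrary, unequal wall weights.

**1. Introduction.** This paper concerns the sign of the force that a long polymer exerts on two parallel plates. Confinement costs entropy, which pushes the plates apart. If both plates adsorb the polymer, however, it can run along one, cross the gap and continue along the other. This freedom is expected to draw the plates together. The two effects are the standard explanations of steric stabilization and bridging flocculation in colloids.

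Both effects can be computed exactly for random walks [3] and directed walks [2]. For self-avoiding walks, attraction has been observed in narrow planar strips [13], and in enumerations and simulations on the cubic lattice [8, 11]; see [12] for a review. Rigorous results for general widths concern repulsion. Hammersley and Whittington [7] treated neutral walls. Janse van Rensburg, Orlandini and Whittington [9] proved repulsion, and identified the wide slab limit, in parts of the phase diagram. To our knowledge, attraction at large widths has not been proved for any wall weights. We prove it for equal walls throughout the adsorbed phase.

The difficulty is that an adsorbed walk behaves like a critical self-avoiding walk in dimension $d-1$, about which little is known when $d=3$. We cannot assume that its density decays exponentially away from the wall. Instead we show that a second wall helps in either case. If the density decays slowly, it pays to reroute the high parts of the walk along the second wall. If it decays quickly, there is room to reflect whole adsorbed stretches onto that wall.

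Section 2 states the results. Section 3 finds the wide slab limit, and Section 4 proves attraction. Section 5 gives the consequences for the force and describes what remains open.

## 2. Notation and main results.

Let $d\ge3$ and $m=d-1$. The last coordinate $h(x)$ of $x\in\mathbb Z^d$ is its *height*. Vertices that share their first $m$ coordinates form a *column*. A *walk* $\gamma$ is a sequence of distinct vertices, each adjacent to the next, and $|\gamma|$ is its number of vertices. Let $c_n$ count the $n$-vertex walks from the origin, with $c_0=1$, and let $\mu=\lim c_n^{1/n}$. Write $v_y(\gamma)$ for the number of vertices of $\gamma$ at height $y$.

Let $Z_n(a)$ be the sum of $a^{v_0(\gamma)}$ over $n$-vertex walks from the origin in the half-space $h\ge0$. Such a walk is a *loop* if it ends on the wall $h=0$. We use the following results of Hammersley, Torrie and Whittington [5]. For $a>0$ the limit

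$$\kappa(a)=\lim_{n\to\infty}n^{-1}\log Z_n(a)\tag{2.1}$$

exists. It is unchanged if we sum only over loops whose first coordinate is smallest at the first vertex and largest at the last. There is $a_c\in(1,\infty)$ such that $\kappa(a)=\log\mu$ for $a\le a_c$ and $\kappa(a)>\log\mu$ for $a>a_c$.

Let $Z_n^w(a,b)$ be the sum of $a^{v_0(\gamma)}b^{v_w(\gamma)}$ over $n$-vertex walks from the origin in the slab $0\le h\le w$. The free energy and the force are

$$\kappa_w(a,b)=\limsup_{n\to\infty}n^{-1}\log Z^w_n(a,b),\qquad F_w(a,b)=\kappa_{w+1}(a,b)-\kappa_w(a,b).$$

On the cubic lattice the limit is known to exist [9], but we do not need this. The force is *attractive* when $F_w<0$.

THEOREM 1. *For all $a,b>0$, $\ \lim_{w\to\infty}\kappa_w(a,b)=\max\{\kappa(a),\kappa(b)\}$.*

Given $a$, call the width $w$ *binding* if $\kappa_w(a,a)>\kappa(a)$. By Theorem 1, this means that work is needed to pull the walls from distance $w$ to infinity. Our main result is the following.

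THEOREM 2. *Let $a>a_c$. At least $X/3-O(X^{7/8})$ of the widths $w\le X$ are binding. In particular, $F_w(a,a)<0$ for infinitely many $w$.*

## 3. A bound and the wide slab limit.

Let $Z_n^*(a)$ be the supremum, over starting heights, of the half-space partition function of $n$-vertex walks. Let $L_n(a)$ be the contribution of loops to $Z_n(a)$. Splitting a walk at its first and last visits to the wall gives

$$Z_n(a)\le Z_n^*(a)\le c_n+\sum_{i+j+k=n,\ j\ge1}c_i\,L_j(a)\,c_k.\tag{3.1}$$

Since $L_j\le Z_j$ and $\kappa(a)\ge\log\mu$, it follows that $n^{-1}\log Z_n^*(a)\to\kappa(a)$.

PROOF OF THEOREM 1. Cut a slab walk into pieces of $w$ vertices. No piece meets both walls, so

$$\kappa_w(a,b)\le w^{-1}\log\bigl(2d\,(Z_w^*(a)+Z_w^*(b))\bigr).$$

This gives the upper bound.

The restricted $n$-vertex loops described after (2.1) can be concatenated freely, with a step $e_1$ between consecutive ones. They miss the upper wall if $w\ge n$. Hence $\liminf_w\kappa_w(a,b)\ge\kappa(a)$. For $\kappa(b)$, first walk straight up to the upper wall and then use their mirror images. □

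From now on fix $a>a_c$ and put $z=e^{-\kappa(a)}<1/\mu$. Give each vertex the weight $z$, or $za$ if it lies on a wall. The half-space has one wall and the slab has two. The weight $\Phi$ of a walk or subgraph is the product of its vertex weights. The weight of a set of walks is the sum of their weights.

Choose $c>0$ such that

$$K=\sum_{n\ge0}c_n(ze^{2c})^n<\infty.\tag{3.2}$$

Constants depend only on $a$ and $d$, and $C$ may change from line to line.

LEMMA 1. *The set of all loops has infinite weight.*

PROOF. The sequence $2dZ_n^*(a)$ is submultiplicative, so $2dZ_n^*(a)z^n\ge1$ for all $n$. By (3.1), $\sum_nZ_n^*(a)z^n\le K+K^2\sum_nL_n(a)z^n$. □

## 4. Comparison with the half-space.

If $w$ is not binding, then for every fixed $A$,

$$\Phi(\text{slab walks from the origin with at most }An\text{ vertices})\le e^{o(n)}.\tag{4.1}$$

Here and below, $n\to\infty$ with $w$ fixed. We construct slab walks from half-space loops in two ways and apply (4.1) to each construction.

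### 4.1. Travel along a wall is almost free.

We adapt the unfolding of Hammersley and Welsh [6], in the generating function form used by Kesten [10].

LEMMA 2. *For every $\varepsilon>0$ there are integers $P\ge1$ and $y_0\ge0$, and a finite set $\mathcal E$ of half-space walks, with $\Phi(\mathcal E)\ge e^{-\varepsilon P}$. Each walk in $\mathcal E$ goes from $y_0e_d$ to $(P-1)e_1+y_0e_d$ and stays in $0\le x_1\le P-1$.*

PROOF. Call a half-space walk *unfolded of span $T$* if it starts in the column of the origin, stays in $0\le x_1\le T-1$, and ends on $x_1=T-1$. Let $B_T(y,y')$ be the weight of those that start at height $y$ and end at height $y'$. Reversal followed by a horizontal point reflection is an involution on these walks, so $B_T$ is symmetric. Let $\|B_T\|\in[0,\infty]$ be its norm on $\ell^2(\mathbb Z_+)$.

Split a loop just after the last vertex at which $x_1$ is minimal. The first part read backwards starts at its own minimum of $x_1$, and so does the second part if it is nonempty. Split each part after its last maximum, split the remainder after its last minimum, and so on.

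Each part becomes a sequence of unfolded walks, up to translation and reflection, with strictly decreasing spans. Every deleted edge is $\pm e_1$, with a sign determined by its position. Thus heights match at the joints, and the two sequences determine the loop. Consequently

$$\Phi(\text{loops})\le\prod_{T\ge1}(1+\|B_T\|)^2.$$

By Lemma 1, $\sum_T\|B_T\|=\infty$, so $\|B_T\|>e^{-\varepsilon T/2}$ for some $T$.

By monotone convergence, some finite set of unfolded walks of span $T$, closed under the involution, has a weight matrix with largest eigenvalue $\lambda>e^{-\varepsilon T/2}$. Let $y_0$ maximize a nonnegative eigenvector for $\lambda$. Consider chains of $k$ of these walks, joined by steps $e_1$ and starting at $y_0e_d$. They have total weight at least $\lambda^k$ and $O(k^{d-2})$ possible endpoints. Keep the chains with the heaviest endpoint.

Join one such chain to the reversed mirror image of another in the hyperplane $x_1=kT-\frac12$. The resulting walks have the required form with $P=2kT$. Their weight is at least $\lambda^{2k}/O(k^{2d-4})$, which exceeds $e^{-\varepsilon P}$ for large $k$. □

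### 4.2. Rerouting along the upper wall.

A *cut* of a loop $\gamma$ at level $\ell\ge1$ is a collection of $N$ disjoint subwalks, called *gaps*, with three properties:

1. No gap meets the wall, and every vertex of height greater than $\ell$ lies in a gap.
2. The $2N$ vertices that immediately precede or follow the gaps, called *terminals*, are distinct and lie in no gap.
3. Each terminal is the highest vertex in its column of the graph $\Gamma$ obtained by deleting the gaps from $\gamma$.

Let $\Lambda$ be the number of vertices in the gaps. Extend each terminal vertically to height $\ell$. This adds $D$ vertices, say, and gives a union $\Gamma^+$ of disjoint paths.

In the *standard cut*, the gaps are the maximal subwalks above height $\ell$. Its terminals are at height $\ell$, so $D=0$.

To reconnect $\Gamma^+$ into a single walk, we use a form of Fleischner's splitting lemma [4].

LEMMA 3. *Let $f,f',f''$ be distinct half-edges at a vertex $u$ of a multigraph that has an Euler circuit. Then some Euler circuit pairs $f$ with $f'$ or with $f''$.*

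PROOF. The circuit consists of closed trails that meet $u$ only at their ends. These can be reordered and reversed at will. The trail containing $f$ contains at most one of $f',f''$, and the other can be placed next to $f$. □

LEMMA 4. *There are constants $H$ and $C_0$ such that, for any loop with a cut at level $\ell$, there is a set of walks from the origin in the slab of width $w=\ell+H$ with weight at least*

$$\Phi(\Gamma^+)\,e^{-c\Lambda-C_0N}.$$

*Each of these walks coincides with $\Gamma^+$, as a graph, at heights up to $\ell$, and has at most $C_0(N+\Lambda)$ vertices above height $\ell$.*

PROOF. We may assume $N\ge1$. Take $\mathcal E$ from Lemma 2 with $\varepsilon=c/(m2^{m+2})$. Choose an integer $R\ge1$ that bounds $|x_2|,\dots,|x_d|$ on all walks of $\mathcal E$. Let $L=kP+20R-1$, where the large integer $k$ is fixed at the end.

Partition $\mathbb Z^m$ into the *cells* $Lu+\{0,\dots,L-1\}^m$, $u\in\mathbb Z^m$. Going up from height $\ell+1$, we use $L^m+2$ *merging levels*, then $2m+1$ *junction levels*, and then $R+1$ further levels. Their total number is $H$.

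*The multigraph.* Each component of $\Gamma$ between two gaps gives an edge joining the cells of its terminals. The first and last components together give one more such edge. Follow each gap from terminal to terminal, and add a *lane edge* whenever it passes from one cell to a neighboring cell. The loop $\gamma$ traces an Euler circuit of this multigraph.

Delete parallel lane edges in pairs until only one or two of each kind remain, as in the patching of travelling salesman tours [1]. Connectedness and parity are preserved, so there is still an Euler circuit. A path with at most $L$ vertices meets at most $2^m$ cells. Hence the multigraph uses at most

$$S=2^m(\Lambda/L+2N)$$

cells and has at most $2mS$ lane edges.

*Lanes.* For each $i\le m$ fix $i'\le m$ with $i'\ne i$. The $s$th lane edge between cells $u$ and $u+e_i$, where $s\in\{1,2\}$, is given the axis

$$Lu+3sRe_{i'}+te_i,\qquad 10R\le t\le L-10R.$$

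Along this axis place any chain of $k$ walks from $\mathcal E$, turned to direction $e_i$ and reflected onto the upper wall. These chains have total weight at least $e^{-\varepsilon L}$.

Modulo $L$, such a lane has $i$th coordinate in $[10R,L-10R]$ and all other horizontal coordinates in $[-R,7R]$. Its $i'$th coordinate lies in $[2R,4R]$ or $[5R,7R]$, according to $s$. Thus different lanes are disjoint.

Extend each lane by one step along its axis at both ends. The ends belonging to cell $u$ now lie in the columns

$$Lu\pm(10R-1)e_i+3sRe_{i'}.$$

These $4m$ columns, together with $Lu$ and $Lu+2e_1$, are the *ports* of $u$. Lanes meet ports only at their ends.

*Merging.* Continue the $2N$ ends of $\Gamma^+$ at height $\ell$ vertically upward. In each cell fix a Hamiltonian path that begins $Lu,\ Lu+e_1,\ Lu+2e_1$.

Suppose that at least three strands are still rising in a cell at a given level. Take three that are consecutive along the Hamiltonian path. By Lemma 3, some Euler circuit pairs the middle strand with one of the other two. Join that pair along the Hamiltonian path at this level, and merge the two corresponding edges of the multigraph. The join meets no other strand, and the new multigraph has an Euler circuit.

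After $L^m$ levels, at most two strands remain in each cell. At the next level, move the earlier one along the Hamiltonian path to the port $Lu$. At the level after that, move the other to $Lu+2e_1$.

*Junctions.* Every half-edge at $u$ now has its own port. An Euler circuit groups these half-edges into at most $2m+1$ pairs. Give each pair its own junction level, and extend its two strands vertically to that level.

Join them there inside the box $Lu+[-10R-1,10R+1]^m$, avoiding the other ports. This is possible because $m\ge2$ and the ports are interior points at mutual sup-distance at least 2, so a path can be diverted around each one. The boxes of different cells are disjoint when $k$ is large.

The pieces are now joined in the order of an Euler circuit. They therefore form a single walk between the endpoints of $\gamma$, which we read from the origin.

*Weights.* Merging uses at most $2NL^m(L^m+2)$ vertices. Lane extensions and junctions use at most $C'=(20R+3)^m(2m+R+2)$ vertices per cell. Each of these vertices has weight at least $z$. Summed over the choices of lanes, the part above height $\ell$ has weight at least

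$$\exp\bigl\{-(2m\varepsilon L+C'|\log z|)S-2NL^m(L^m+2)|\log z|\bigr\}.$$

Fix $k$ so large that also $L\ge2^{m+1}C'|\log z|/c$. The last expression is then at least $e^{-c\Lambda-C_0N}$ for a suitable $C_0$. Since $\mathcal E$ is finite, the bound on the number of vertices holds after increasing $C_0$. □

A long gap is costlier than the lanes that replace it.

LEMMA 5. *Let $\mathcal A$ be a set of loops, each given a cut at level $\ell$, all with the same $N$, $D$ and $\Lambda$. The slab walks obtained from $\mathcal A$ by Lemma 4 have weight at least*

$$\Phi(\mathcal A)\,e^{c\Lambda-C_1(N+D)},$$

*where $C_1$ is a constant.*

PROOF. Fix $\Gamma^+$. The graph $\Gamma$ is determined by the lengths of the $2N$ vertical extensions, for which there are at most $2^{D+2N}$ choices. Each choice has $\Phi(\Gamma)=z^{-D}\Phi(\Gamma^+)$.

Given $\Gamma$, the loop is determined by the ordered list of the shapes of its gaps, with the steps into and out of each. Indeed, each gap in turn tells us which component of $\Gamma$ comes next. By (3.2), these lists have total weight at most $(4d^2K)^Ne^{-2c\Lambda}$. Hence

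$$\Phi(\mathcal A)\le2^{D+2N}z^{-D}(4d^2K)^Ne^{-2c\Lambda}\sum_{\Gamma^+}\Phi(\Gamma^+),$$

where the sum is over the distinct graphs $\Gamma^+$ that occur. Distinct graphs give disjoint sets of walks in Lemma 4, and the claim follows. □

We apply this to loops with a common density profile. Let $M_y$ be the number of vertices of a loop with height at least $y$. By Lemma 1, the $n$-vertex loops have weight at least $n^{-2}$ for infinitely many $n$. Classify them by $(M_1,\dots,M_{\lfloor\sqrt n\rfloor})$, and let $\mathcal A_n$ be the heaviest class. There are $e^{o(n)}$ classes. Along a diagonal subsequence,

$$\Phi(\mathcal A_n)\ge e^{-o(n)},\qquad M_y/n\to r(y)\quad\text{for every }y\ge0.\tag{4.2}$$

The function $r$ is nonincreasing, satisfies $r(0)=1$, and does not depend on any slab width.

Passing to a further subsequence, or to the heaviest of polynomially many subclasses, preserves (4.2). Once cuts have been chosen, we may therefore take $N$, $D$ and $\Lambda$ to be constant on $\mathcal A_n$. The walks of Lemma 4 have $O(n)$ vertices. If $\ell+H$ is not binding, Lemma 5 and (4.1) give

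$$c\Lambda\le C_1(N+D)+o(n).\tag{4.3}$$

The standard cut has $\Lambda=M_{\ell+1}$, $D=0$ and $N\le M_\ell-M_{\ell+1}$. Thus $c\,r(\ell+1)\le C_1(r(\ell)-r(\ell+1))$. With $\theta=C_1/(C_1+c)<1$, we have proved the following.

PROPOSITION 1. *If $\ell\ge1$ and $\ell+H$ is not binding, then $r(\ell+1)\le\theta\,r(\ell)$.*

### 4.3. Lifting stretches of the walk to the upper wall.

Proposition 1 says that nonbinding widths force the profile to fall. We now show that they also prevent it from falling too quickly.

PROPOSITION 2. *Let $w$ be sufficiently large and not binding. Put $s=\lceil w/2\rceil$ and $\ell=w-H$. For every integer $0\le y<s$,*

$$r(y)\le Cw^5\bigl(r(s)+z^{-2(w-2y)}\,r(\ell+1)\bigr).\tag{4.4}$$

PROOF. We may assume $s\le\ell$. Call a vertex *low* if its height is less than $s$, and *high* otherwise. The reflection $h\mapsto w-h$ takes low vertices to high ones. A *top* of a walk is its highest vertex in a column.

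A loop in $\mathcal A_n$ has at least $(M_y-M_s)/w$ tops of height at least $y$. List them in the order visited, and divide the list into groups of $w^2$, discarding any remainder. The subwalk from the first to the last top of a group is a *block*. Blocks are disjoint, and at most $M_s$ of them contain a high vertex. So at least $M_y/w^3-2M_s-1$ blocks are entirely low.

Put

$$\beta=\frac{r(y)}{2w^3}-r(s).$$

If $\beta\le0$, then (4.4) holds. Otherwise, after passing to a subclass and a subsequence, one of two cases occurs.

*Case 1: every loop has at least $J=\beta n-o(n)$ low blocks that miss the wall.* Add the interiors of $J$ such blocks to the gaps of the standard cut. The ends of these blocks are low tops, so the result is a cut. It has

$$N\le J+M_{\ell+1},\qquad D\le2wJ,\qquad\Lambda\ge(w^2-2)J.$$

By (4.3), $c(w^2-2)\beta\le C_1\bigl((2w+1)\beta+r(\ell+1)\bigr)$. For large $w$ this gives $\beta\le r(\ell+1)$, and (4.4) follows.

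*Case 2: every loop has at least $\beta n-o(n)$ low blocks that meet the wall.* Apply Lemma 5 with the standard cut, for which $N\le\Lambda=M_{\ell+1}$. We obtain a set $\mathcal B_n$ of slab walks with

$$\Phi(\mathcal B_n)\ge e^{-C_1M_{\ell+1}-o(n)}.$$

Each $\gamma'\in\mathcal B_n$ has at most $2C_0M_{\ell+1}$ vertices above height $\ell$, and so at most $(1+2C_0)M_s$ high vertices. Fix a loop from which $\gamma'$ arises. Its low blocks are subwalks of $\gamma'$, possibly reversed. Discard the blocks that visit a column containing a high vertex of $\gamma'$. There are at most $(1+2C_0)wM_s$ of them.

Put $\beta'=\beta-(1+2C_0)w\,r(s)$. Again we may assume $\beta'>0$. For each $\gamma'$, fix $J=\beta'n-o(n)$ remaining blocks that meet the wall. Their ends are tops of $\gamma'$.

To *lift* a block from $x$ to $x'$, replace it by three consecutive paths: the vertical path from $x$ to its reflection, the reflection of the block, and the vertical path down to $x'$.

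Any set of the $J$ blocks can be lifted simultaneously. The reflected blocks are disjoint and high, and they lie in columns where $\gamma'$ has no high vertex. The vertical paths lie in distinct columns. Their interiors lie strictly between a top of $\gamma'$ and its reflection, so they meet neither $\gamma'$ nor the reflection of $\gamma'$.

Since the walls have equal weights, reflection preserves the weight of a block. A lift adds at most $2(w-2y)$ vertices, so it multiplies the weight of the walk by at least $t=z^{2(w-2y)}$.

Lift exactly $j$ blocks, in all possible ways. We bound the number of times that a given walk is produced. Consider its maximal high subwalks that reach the upper wall. Each lifted block gives one, because the block met the lower wall. Every other one contains a vertex of $\gamma'$ above height $\ell$. So there are at most $j+2C_0M_{\ell+1}$ of them, and those coming from lifts can be selected in at most $2^{j+2C_0M_{\ell+1}}$ ways.

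For each selected subwalk, the heights of $x$ and $x'$ can be chosen in at most $w^2$ ways. These choices determine $\gamma'$ and the lifted blocks. The walks produced therefore have weight at least

$$\Phi(\mathcal B_n)\,2^{-2C_0M_{\ell+1}}\binom Jj\Bigl(\frac t{2w^2}\Bigr)^j.$$

Take $j=\lfloor Jt/(2ew^2)\rfloor$. Since $\binom Jj\ge(J/j)^j$, this weight is at least $\exp(j-CM_{\ell+1}-o(n))$. The walks have $O(n)$ vertices, so (4.1) gives

$$\frac{\beta't}{2ew^2}\le C\,r(\ell+1).$$

Substituting the definition of $\beta'$ yields (4.4). □

### 4.4. Combining the two constructions.

PROOF OF THEOREM 2. Let $\mathcal N$ be the set of nonbinding widths. If $r$ vanishes somewhere, apply Proposition 2 with the largest $y$ for which $r(y)>0$. The right side of (4.4) is zero for large $w$, so $\mathcal N$ is finite.

Now assume $r>0$ everywhere. By Proposition 1,

$$r(q)\le\theta^{\,|\mathcal N\cap[p+H,\,q+H)|}\,r(p),\qquad1\le p\le q.\tag{4.5}$$

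Call $u\in\mathcal N$ *crowded* if

$$|\mathcal N\cap(u-u^{1/2},u]|\ge u^{1/4}\quad\text{and}\quad|\mathcal N\cap(u-u^{7/8},u]|\ge u^{3/4}.$$

Divide $(X,2X]$ into intervals of length $X^{1/2}$. In each interval, only the first $(2X)^{1/4}$ elements of $\mathcal N$ can fail the first condition. The same argument with intervals of length $X^{7/8}$ applies to the second. Summing over dyadic ranges, only $O(X^{7/8})$ elements of $\mathcal N\cap[1,X]$ are not crowded.

Suppose that $w$ is large and that both $w$ and $u=\lfloor w/2\rfloor$ are crowded. Take $y=\lfloor u-u^{1/2}\rfloor-H$, so that $w-2y\le3u^{1/2}$. With $s$ and $\ell$ as in Proposition 2, (4.5) gives

$$r(s)\le\theta^{u^{1/4}}r(y),\qquad r(\ell+1)\le\theta^{w^{3/4}}r(y).$$

Dividing (4.4) by $r(y)$, we obtain

$$1\le Cw^5\bigl(\theta^{u^{1/4}}+z^{-6u^{1/2}}\theta^{w^{3/4}}\bigr),$$

which is false for large $w$.

Thus, with $O(X^{7/8})$ exceptions, every nonbinding $w\le X$ has $\lfloor w/2\rfloor$ binding. If $G$ is the number of binding widths up to $X$, then $X-G\le2G+O(X^{7/8})$. This proves the first assertion.

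Finally, $\kappa_w(a,a)$ converges to $\kappa(a)$ and exceeds it infinitely often. It must therefore decrease infinitely often. □

## 5. Consequences for the force.

COROLLARY 1. *The set of $(a,b)$ for which $\kappa_w(a,b)$ exceeds its infinite-width limit at some finite width is open and contains the ray $a=b>a_c$. For every such pair, $\kappa_w(a,b)$ attains its maximum at a finite width. Moreover, for each $a>a_c$ there are infinitely many $w$ such that $F_w(a,b)=0$ for some $b\in[1,a)$.*

PROOF. The free energies are Lipschitz in $\log a$ and $\log b$, so the first two assertions follow from Theorems 1 and 2. Inclusion of walks gives $F_w(a,1)\ge0$. When $F_w(a,a)<0$, the intermediate value theorem supplies $b$. □

The solvable models suggest that every sufficiently large width is binding and that the force is eventually negative. We do not prove this. Proposition 2 would give binding at all large widths if $r(y+1)/r(y)$ were known to be bounded away from 1. The argument also leaves open the critical point $a=a_c$, where (3.2) fails, and the planar case, where the junctions of Lemma 4 cannot be built.
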